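\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Grid}{\operatorname{Grid}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\title{Staircases, valleys, and the Fibonacci dichotomy for restricted permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation class either has at least $F_n$ members of every length $n$, or lies in the grid class of a matching and is eventually counted by a polynomial. We give a simpler proof of this dichotomy, in which one application of the Erd\H{o}s--Szekeres Theorem replaces the classification of unavoidable subclasses. We also give a direct proof of Huczynska and Vatter's characterisation of griddable classes, which produces grids of optimal size.
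\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and view a permutation $\pi$ of $[n]$ as the sequence $\pi(1)\cdots\pi(n)$. If some subsequence of $\pi$ is ordered in the same way as the permutation $\sigma$, then $\sigma$ is a \emph{pattern} of $\pi$ and $\pi$ \emph{contains} $\sigma$; otherwise $\pi$ \emph{avoids} $\sigma$. A \emph{permutation class} is a set $\C$ of permutations that includes all patterns of its members, and $\C_n$ is its set of members of length $n$. The Fibonacci number $F_n$ counts the compositions of $n$ into parts $1$ and $2$, so $F_1,F_2,F_3,F_4,\ldots=1,2,3,5,\ldots$.

Kaiser and Klazar~\cite{kk} proved that if $|\C_n|<F_n$ for even one $n$, then $|\C_n|$ is eventually a polynomial in $n$. Huczynska and Vatter~\cite{hv} characterised the classes that lie in a grid class, and deduced a structural form of this \emph{Fibonacci dichotomy}. We reprove both of their results, as Theorem~\ref{griddable} and Corollary~\ref{dichotomy}. The two proofs are independent, so a reader who wants only the dichotomy may skip Section~\ref{sec-char}. The only result used without proof is the Erd\H{o}s--Szekeres Theorem.\footnote{\textbf{The Erd\H{o}s--Szekeres Theorem~\cite{es}.} Among more than $(n-1)^2$ distinct numbers listed in sequence, some $n$ form a monotone subsequence.}

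\bigskip\noindent\textbf{Downsets of vectors.} As in~\cite{hv}, the polynomial comes from a result of Stanley, whose standard proof we include. Order $\N^k$ coordinatewise, where $\N=\{0,1,\dots\}$, and call the sum $\|\x\|$ of the coordinates of $\x$ its \emph{weight}.

\begin{theorem}[Stanley~\cite{stanley}]\label{vectors}
For every downset $D\subseteq\N^k$, the number of members of $D$ of weight $n$ is eventually a polynomial in $n$.
\end{theorem}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. If $D=\N^k$, the number is $\binom{n+k-1}{k-1}$. Otherwise fix $\mathbf{b}\notin D$ and sort the vectors $\x\in D$ by the coordinatewise minimum $\mathbf{c}=\min(\x,\mathbf{b})$. Finitely many $\mathbf{c}$ occur, and $\mathbf{b}$ is not among them. The vectors with a given $\mathbf{c}$ are those $\mathbf{c}+\y\in D$ for which $\y\in\N^k$ vanishes wherever $c_i<b_i$. These $\y$ form a downset in fewer than $k$ coordinates, so induction applies.
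\end{proof}

\bigskip\noindent\textbf{Earlier proofs of the dichotomy.} Kaiser and Klazar's argument is part of an analysis of all growth below $2^{n-1}$. Balogh, Bollob\'as, and Morris~\cite{bbm} extended that analysis to ordered graphs, and Klazar~\cite{klazar} extended the dichotomy to edge-coloured complete graphs. Huczynska and Vatter first grid the class, then exclude long alternations by counting, and finally refine the gridding to a matching.

The closest argument to ours, and the simplest earlier one that we know, is due to Albert, Atkinson, and Brignall~\cite{aab}. From a class whose members change direction unboundedly often, they extract an infinite up-down sequence by K\"onig's Lemma. They pass to a monotone subsequence of its peaks, each with a neighbouring entry, and then apply the infinite Ramsey Theorem to reach one of six explicit classes. Taking inverses brings the list to ten classes, and the Fibonacci bound follows by enumerating these.

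We keep their monotone sequence of turning points, and their way of combining a permutation with its inverse (Proposition~\ref{crosscut}). Our observation is that the neighbouring entries need no control at all: however they are arranged, one gets $F_n$ patterns with different descents (Proposition~\ref{valleys}). This removes K\"onig's Lemma, Ramsey's Theorem, the ten classes, and their enumeration. For the general device of telling ordered structures apart by their consecutive pairs, compare~\cite{bbm,klazar}.

\bigskip\noindent\textbf{Earlier proofs of griddability.} The proof in~\cite{hv} is an induction whose base case is Stankova's theorem on skew-merged permutations~\cite{stankova}. It covers a permutation by monotone rectangles and then converts the cover into a grid. Vatter~\cite{small} generalised the result, and in~\cite{eh} obtained griddings with quadratically many lines from a topological theorem of Tardos~\cite{tardos} on transversals of $2$-intervals. Our proof needs no induction, no skew-merged theorem, and no transversal theorem. It labels squares by the lengths of longest chains, in the spirit of Seidenberg's proof~\cite{seidenberg} of the Erd\H{o}s--Szekeres Theorem, and draws lines through the points where the level curves of the labels cross.

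\section{Grid classes}

\subsection{Definitions}

We draw a permutation $\pi$ of $[n]$ on an $n\times n$ board, placing its $i$th entry in the square $(i,\pi(i))$. Columns are numbered from the left and rows from the bottom. A \emph{$t\times u$ gridding} of $\pi$ consists of $t-1$ vertical and $u-1$ horizontal lines, running along edges of squares, such that the entries in each of the $tu$ resulting cells are monotone. Lines may coincide with each other or with the border.

Let $M$ be a matrix with $t$ columns, $u$ rows, and entries in $\{1,-1,0\}$. The \emph{grid class} $\Grid(M)$ consists of the permutations having a $t\times u$ gridding in which each cell is increasing, decreasing, or empty when the corresponding entry of $M$ is $1$, $-1$, or $0$, respectively. A class is \emph{griddable} if it lies in some $\Grid(M)$. We call $M$ a \emph{matching} if no row or column has two nonzero entries.

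Suppose that finitely many matrices are placed along the diagonal of an otherwise zero matrix $M$. Then $\Grid(M)$ contains each of their grid classes, since unused rows and columns may be left empty, and $M$ is a matching if they all are. So in showing that a class is griddable, or lies in the grid class of a matching, we may let the matrix depend on the permutation, provided that its size is bounded.

\subsection{Characterising griddable classes}\label{sec-char}

The \emph{direct sum} of several permutations is formed by placing each above and to the right of the previous one, and the \emph{skew sum} by placing each below and to the right. We write $\oplus^k\sigma$ and $\ominus^k\sigma$ for these sums of $k$ copies of $\sigma$. For instance, $\oplus^2 21=2143$ and $\ominus^2 12=3412$.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.75]
\draw[gray!30] (0,0) grid (6,6);
\draw[dashed] (3,-0.4)--(3,6.4);
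\draw[dashed] (-0.4,3)--(6.4,3);
\draw[line width=1.6pt] (0,6)--(0,5)--(1,5)--(1,4)--(3,4)--(3,2)--(5,2)--(5,0)--(6,0);
\draw[line width=1.6pt,gray] (0,0)--(1,0)--(1,1)--(2,1)--(2,3)--(4,3)--(4,5)--(6,5)--(6,6);
\fill (3,3) circle (4pt);
\node[left] at (-0.2,1.5) {$\alpha<i$};
\node[left] at (-0.2,4.5) {$\beta<j$};
\node[right] at (6.2,4.5) {$\alpha\ge i$};
\node[right] at (6.2,1.5) {$\beta\ge j$};
\end{tikzpicture}
\end{center}
\caption{Two staircases meeting at $P_{ij}$. Each inequality holds throughout the quadrant beside it.}\label{fig-stairs}
\end{figure}

\begin{proposition}\label{staircases}
If $\pi$ avoids $\oplus^{a+1}21$ and $\ominus^{b+1}12$, then $\pi$ has an $(ab+1)\times(ab+1)$ gridding.
\end{proposition}
\begin{proof}
Let $\pi$ have length $n$, and give each square $(x,y)$ two labels:
\begin{align*}
\alpha(x,y)&=\max\{k:\text{the entries in $[1,x]\times[1,y]$ contain $\oplus^k21$}\},\\
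\beta(x,y)&=\max\{k:\text{the entries in $[1,x]\times[y,n]$ contain $\ominus^k12$}\}.
\end{align*}
Thus $0\le\alpha\le a$ and $0\le\beta\le b$. Suppose that a rectangle of squares contains entries in positions $p<q$ with $\pi(p)>\pi(q)$. Every entry in $[1,p]\times[1,\pi(q)]$ lies strictly below and to the left of both, so $\alpha(q,\pi(p))>\alpha(p,\pi(q))$. These two squares belong to the rectangle. Hence a rectangle on which $\alpha$ is constant has increasing entries. By reflection, one on which $\beta$ is constant has decreasing entries.

For $i\in[a]$, the set of squares with $\alpha<i$ is closed under moving left and down. It is therefore the region below a staircase path from the top left corner of the board to the bottom right. Likewise, for $j\in[b]$, the squares with $\beta<j$ form the region above a staircase path from the bottom left corner to the top right. These two paths meet at some lattice point $P_{ij}$.\footnote{On the vertical line at distance $p$ from the left border, the paths cover intervals of heights $[h_{p+1},h_p]$ and $[g_p,g_{p+1}]$, where $g_0=h_{n+1}=0$ and $h_0=g_{n+1}=n$. The least $p$ with $h_{p+1}\le g_{p+1}$ also has $g_p\le h_p$, so for this $p$ the intervals meet.} As Figure~\ref{fig-stairs} shows, $\alpha<i$ on all squares southwest of $P_{ij}$ and $\alpha\ge i$ on all squares northeast of it, while $\beta<j$ to the northwest and $\beta\ge j$ to the southeast.

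Draw a horizontal and a vertical line through each of the $ab$ points $P_{ij}$. If a cell were not monotone, then neither label would be constant on it. So for some $i\in[a]$ and $j\in[b]$ it would include squares with $\alpha<i$, with $\alpha\ge i$, with $\beta<j$, and with $\beta\ge j$. This is impossible, because the cell lies in a single quadrant of $P_{ij}$.
\end{proof}

\begin{theorem}[Huczynska and Vatter~{\cite[Theorem 2.5]{hv}}]\label{griddable}
The griddable classes are exactly those that contain $\oplus^k21$ and $\ominus^k12$ for only finitely many $k$.
\end{theorem}
\begin{proof}
Such classes are griddable by Proposition~\ref{staircases}. Conversely, in a $t\times u$ gridding of $\oplus^k21$ or $\ominus^k12$, each line splits at most one summand and each cell holds at most one whole summand. Hence $k\le(t-1)+(u-1)+tu$.
\end{proof}

\subsection{Counting in grid classes of matchings}

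Two entries are \emph{bonded} if they are adjacent both in position and in value. Cutting a permutation between every two consecutive entries that are not bonded divides it into \emph{blocks}. Since no value repeats, each block has the form $v,v+1,v+2,\dots$ or $v,v-1,v-2,\dots$. For example, the blocks of $678932154$ are $6789$, $321$, and $54$.

The next result is in essence~\cite[Theorem 2.9]{hv}, and exact polynomial enumeration goes back to~\cite{kk}. We follow the peg permutation argument of~\cite{hv}, with blocks in place of greedy griddings, as in Homberger and Vatter~\cite{homberger}.

\begin{theorem}\label{blocks}
If no member of the class $\C$ has more than $m$ blocks, then $\C$ lies in the grid class of a matching and $|\C_n|$ is eventually a polynomial in $n$.
\end{theorem}
\begin{proof}
Blocks occupy disjoint intervals of positions and disjoint intervals of values. So a permutation with $k\le m$ blocks lies in the grid class of a $k\times k$ matching, and the first claim follows.

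Call an entry \emph{inner} if it is neither first nor last in its block. Its two neighbours in position are also its two neighbours in value. Deleting it therefore bonds these two and has no effect on other pairs: its block becomes one shorter, and the other blocks remain as they were.

For $\pi\in\C$ with $k$ blocks, let $\rho(\pi)$ be the pattern left by deleting all inner entries, and let $\y(\pi)\in\N^k$ list the numbers of inner entries in the blocks. Then $\rho(\pi)$ has $k$ blocks and length at most $2m$. The pair $(\rho(\pi),\y(\pi))$ determines $\pi$, since inner entries can be restored between the ends of a block in only one way. Deleting one inner entry from the $i$th block gives a member of $\C$ with the same $\rho$ and with $y_i$ reduced by one. Thus, for each of the finitely many possible $\rho$, the set $\{\y(\pi):\pi\in\C,\ \rho(\pi)=\rho\}$ is a downset. The length of $\pi$ is the length of $\rho$ plus $\|\y(\pi)\|$, so Theorem~\ref{vectors} completes the proof.
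\end{proof}

\section{The Fibonacci dichotomy}

It remains to bound the number of blocks in a class with $|\C_n|<F_n$ for some $n$. A \emph{valley} of a permutation is an entry, neither first nor last, that is smaller than the entries on either side of it. The following proposition is the heart of the proof.

\begin{proposition}\label{valleys}
A permutation with more than $(n-1)^2$ valleys has at least $F_n$ patterns of length $n$.
\end{proposition}
\begin{proof}
By the Erd\H{o}s--Szekeres Theorem, some $n$ valleys $v_1,\dots,v_n$ form a monotone subsequence. Reversing the permutation preserves its valleys and its number of patterns, so we may assume that $v_1<\cdots<v_n$. Let $u_i$ be the entry immediately before $v_i$. Then $u_i>v_i$, so $u_i$ is not a valley, and $u_1v_1u_2v_2\cdots u_nv_n$ is a subsequence.

Given a composition $n=c_1+\cdots+c_k$ into parts $1$ and $2$, form a subsequence of length $n$ from $k$ pieces, the $i$th being $v_i$ if $c_i=1$ and $u_iv_i$ if $c_i=2$. Each piece is decreasing. The step from one piece to the next is an ascent, because $v_i<v_{i+1}<u_{i+1}$. The pieces are therefore the maximal decreasing runs of the subsequence, so different compositions give different patterns.
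\end{proof}

A permutation with few valleys splits into few monotone \emph{segments}, meaning subsequences in consecutive positions. To pass from segments to blocks we use an observation from the proof of~\cite[Theorem 1]{aab}.

\begin{proposition}[Albert, Atkinson, and Brignall~\cite{aab}]\label{crosscut}
If $\pi$ can be cut into $r$ monotone segments and $\pi^{-1}$ into $s$, then $\pi$ has at most $rs$ blocks.
\end{proposition}
\begin{proof}
The cuts divide the board of $\pi$ into $r$ vertical strips and into $s$ horizontal strips, each with monotone entries. Consider the entries common to one strip of each kind. They have consecutive positions, because the vertical strip is monotone and the horizontal strip is an interval of values. By symmetry they have consecutive values. Being monotone, they lie in a single block.
\end{proof}

We can now prove the dichotomy in the full form of~\cite[Corollary 3.4]{hv}.

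\begin{corollary}\label{dichotomy}
Let $\C$ be a permutation class. Either
\begin{itemize}
\item $|\C_n|\ge F_n$ for every $n\ge1$, or
\item $\C$ is contained in the grid class of a matching, and $|\C_n|$ agrees with a polynomial in $n$ for all large $n$.
\end{itemize}
\end{corollary}
\begin{proof}
Suppose that $|\C_k|<F_k$ for some $k\ge1$, and let $\pi\in\C$. Then $\pi$ has fewer than $F_k$ patterns of length $k$. So does $\pi^{-1}$, whose patterns are the inverses of those of $\pi$. By Proposition~\ref{valleys}, each of the two has fewer than $k^2$ valleys. Cutting after every valley leaves at most $k^2$ segments, each consisting of an increasing part followed by a decreasing part. Thus $\pi$ and $\pi^{-1}$ can each be cut into at most $2k^2$ monotone segments. By Proposition~\ref{crosscut}, $\pi$ has at most $4k^4$ blocks, and Theorem~\ref{blocks} applies.
\end{proof}

\section{Concluding remarks}

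\noindent\textbf{Skew-merged permutations.} Take $a=b=1$ in the proof of Proposition~\ref{staircases}. Then $\alpha$ is constant southwest of $P_{11}$ and constant northeast of it, and $\beta$ is constant on each of the other two quadrants. So a permutation avoiding $2143$ and $3412$ is the union of an increasing and a decreasing subsequence. This recovers Stankova's theorem~\cite{stankova}.

\bigskip\noindent\textbf{The size of the grid.} For $a,b\ge1$, the number $ab+1$ in Proposition~\ref{staircases} is best possible. Let $\sigma=1\,3\cdots(2m-1)\,(2m)\cdots4\,2$ and $\tau=\oplus^a(\ominus^b\sigma)$. Since $\sigma$ avoids $2143$ and $3412$, the permutation $\ominus^b\sigma$ avoids $2143$ and $\ominus^{b+1}12$, and hence $\tau$ avoids $\oplus^{a+1}21$ and $\ominus^{b+1}12$. In a gridding of $\tau$ with at most $ab$ columns, one of the $ab$ copies of $\sigma$ lies within a single column. No three consecutive values of $\sigma$ form a monotone subsequence, so the gridding needs at least $m$ rows, and $m$ is arbitrary. Taking inverses gives the same conclusion with rows and columns exchanged.

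\bigskip\noindent\textbf{The degree of the polynomial.} The proof of Corollary~\ref{dichotomy} is effective in one respect. If $|\C_k|<F_k$, then the vectors $\y(\pi)$ have at most $4k^4$ coordinates, so the polynomial counting $\C$ has degree less than $4k^4$. We have not tried to optimise this bound.

\end{document}
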